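\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Nbar}{\overline{N}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\sym}{sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title{Sharper Turing bounds for the Selberg zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turing's method for the modular surface rests on a bound for the mean value
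of the remainder $S(t)$ in Weyl's law. Booker and Platt showed that the mean
over $[0,T]$ is at most $(1+o(1))(\pi/(12\log T))^2$. We prove that it is less
than $(\pi/(24\log T))^2$ for every large $T$, and that $24$ may be replaced
by any number below $36$ outside a sparse set of $T$. We also show that the
shortest intervals over which a weighted mean of $S(t)$ is uniformly small
have length of order $\log\log T$.
\end{abstract}

\maketitle

\section{Introduction}
Turing \cite{turing} observed that a list of zeros of the Riemann
zeta-function can be proved complete by comparing an average of its counting
function with the expected main term. The same test is used for computed
eigenvalues of hyperbolic surfaces, for example by Then \cite{then}, and
Booker and Platt \cite{BP} supplied the estimate that makes it rigorous for
the modular group. In this paper we sharpen their estimate at large heights.

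Let $f_1,f_2,\ldots$ be an orthogonal basis of Hecke--Maass cusp forms on
$\PSL(2,\Z)\backslash\H$, with Laplace eigenvalues $\frac14+r_j^2$, $r_j>0$.
The points $\frac12\pm ir_j$ are zeros of the Selberg zeta-function. Put
$$
N(t)=\#\{j:r_j\le t\},\quad
\Nbar(t)=\frac{t^2}{12}-\frac{2t}{\pi}\log\frac{t}{e\sqrt{\pi/2}}
-\frac{131}{144},\quad S(t)=N(t)-\Nbar(t).
$$
The classical estimates of Selberg and Hejhal (see \cite[Ch.~10]{hejhal} and
\cite[\S1]{BP}) are
\begin{equation}\label{eq:classical}
S(T)\ll\frac{T}{\log T}
\quad\text{and}\quad
S_1(T):=\int_0^TS(t)\dif t\ll\frac{T}{\log^2T}\qquad(T\ge2).
\end{equation}
If an eigenvalue at height $T-H$ is left off a list, then the value of
$S_1(T)$ computed from the list is too small by $H$. An upper bound for
$S_1(T)$ therefore limits how far below $T$ an omission can lie. The main
theorem of \cite{BP} is the bound
\begin{equation}\label{eq:BP}
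\frac1T\int_0^TS(t)\dif t\le
\left(1+\frac{6.59125}{\log T}\right)\left(\frac{\pi}{12\log T}\right)^2
\qquad(T>1).
\end{equation}
A lower bound with twice this leading constant is stated without proof in
\cite{BP}, and is quoted in \cite{then} from work of Booker and
Str\"ombergsson. Our first result improves both bounds asymptotically.

\begin{theorem}\label{th:all}
Let $\eta=1-\frac{8}{3\pi}=0.151\ldots$ and $\ell(T)=\log T+\eta\log\log T$.
There is an absolute constant $c_1$ such that, with
$$
E^*(T)=\left(1+\frac{c_1}{\log T}\right)\left(\frac{\pi}{24\,\ell(T)}\right)^2,
$$
we have
$$
-2E^*(T)\le\frac1T\int_0^TS(t)\dif t\le E^*(T)\qquad\text{for all }T\ge3.
$$
In particular, $\frac1T\int_0^TS(t)\dif t<\bigl(\frac{\pi}{24\log T}\bigr)^2$
for all sufficiently large $T$.
\end{theorem}

At most heights the leading constant can be lowered further, to within any
given distance of one ninth of its value in \eqref{eq:BP}.

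\begin{theorem}\label{th:most}
Fix $\theta\in(2,3)$ and $\varepsilon>0$. The set of $T\in[3,X]$ for which
\begin{equation}\label{eq:most}
-2\left(\frac{\pi}{12\,\theta\log T}\right)^2\le\frac1T\int_0^TS(t)\dif t
\le\left(\frac{\pi}{12\,\theta\log T}\right)^2
\end{equation}
fails can be covered by $O_{\theta,\varepsilon}(X^{\theta-2+\varepsilon})$
intervals of length $1$.
\end{theorem}

These two theorems have the following consequences for Weyl's law itself,
with no exceptional set.

\begin{corollary}\label{cor:weyl}
As $T\to\infty$,
$$
|S(T)|\le\frac{\pi T}{24\,\ell(T)}+O\!\left(\frac{T}{\log^2T}\right)
\quad\text{and}\quad
\frac1T\int_0^TS(t)^2\dif t\le
\bigl(1+o(1)\bigr)\left(\frac{\pi T}{108\log T}\right)^2.
$$
\end{corollary}

With any of these bounds, Turing's method leaves uncertified a stretch of
length about $T/\log^2T$ at the top of the list. This loss is due to the
sharp cutoff in the average. Our last result determines its order of
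magnitude when the weight may be chosen freely.

\begin{theorem}\label{th:short}
Fix $A>0$ and $\varepsilon>0$, and let $X$ be sufficiently large.
\begin{enumerate}
\item If $H\ge(\frac2\pi+\varepsilon)\log\log X$, then there is a probability
measure $w$ on $[-\frac H2,\frac H2]$ such that
$$
\left|\int S(T-u)\dif w(u)\right|\le(\log X)^{-A}
\qquad\text{for all }T\in[X,2X].
$$
\item If $H\le(\frac1\pi-\varepsilon)\log\log X$, then for every probability
measure $w$ on $[-\frac H2,\frac H2]$ there is a $T\in[X,2X]$ with
$\bigl|\int S(T-u)\dif w(u)\bigr|>(\log X)^{A}$.
\end{enumerate}
\end{theorem}

The measure in (1) is constructed explicitly. An omission below $T-\frac H2$
lowers the computed value of the integral by at least $1$, so the uncertified
stretch has length $(\frac2\pi+o(1))\log\log T$.

\begin{remarks}\
\begin{enumerate}
\item Sarnak \cite{sarnak} and Li and Sarnak \cite{LS} discovered that the
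Kuznetsov formula, together with Weil's bound, doubles the range of
frequencies that the Selberg trace formula can reach. On that basis Booker and
Platt predicted that their leading constant could be divided by $4$
\cite[\S1, Remark~3]{BP}, without carrying out the argument. The leading
constant in Theorem~\ref{th:all} is the one they predicted. The term
$\eta\log\log T$ comes from going slightly past the doubled range, using the
fact that Kloosterman sums are smaller on average than Weil's bound. That fact
is due to Fouvry and Michel \cite{FM}, and we use the sharp form proved by
Jiang and Lau \cite{JL}. In Theorem~\ref{th:most} the range is almost tripled.
\item We do not improve the order of magnitude in \eqref{eq:classical}. The
mean value is expected to be $o(T^{-1/2})$ (see \cite{then,BP}), but we cannot
prove that it is $o((\log T)^{-2})$, even for almost all $T$. Nor can we remove
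the exceptional set from Theorem~\ref{th:most} for any $\theta>2$. For our
method to do so, one would need a power saving in sums of Kloosterman sums
twisted by $c^{-2iT}$, over moduli $c$ of size about $T$.
\item We have not computed $c_1$. Thus Theorem~\ref{th:all} does not replace
\eqref{eq:BP} in numerical work at the heights now within reach.
\item For $L$-functions, B\"uthe \cite{buethe} showed that smooth test
functions reduce the number of zeros sacrificed in a proof of completeness.
Theorem~\ref{th:short}(1) is in the same spirit. Part (2) relies on the large
multiplicities in the length spectrum, which Selberg first used to bound $S(t)$
from below in mean square.
\end{enumerate}
\end{remarks}

The paper is organized as follows. Section~\ref{sec:extremal} records the
extremal functions that we need, and Section~\ref{sec:trace} the two trace
formulas. In Section~\ref{sec:sint} we bound $S_1(T)$ in terms of a spectral
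exponential sum $\Phi(T,t)$, which is estimated in Section~\ref{sec:Phi}.
Theorems~\ref{th:all} and~\ref{th:most} and Corollary~\ref{cor:weyl} are
deduced in Section~\ref{sec:proofs}, and Theorem~\ref{th:short} is proved in
Section~\ref{sec:short}. Throughout, $e(x)=e^{2\pi ix}$,
$\hat h(t)=\int_\R h(r)e(-rt)\dif r$, $\psi=\Gamma'/\Gamma$, and $d(n)$ is the
divisor function.

\subsection{Two extremal functions}\label{sec:extremal}
We use the one-sided approximations to $\max(0,x)$ found by Littmann
\cite{littmann}. The majorant is also the starting point of \cite{BP}.

\begin{lemma}\label{lem:F}
There are even, continuous, bounded, integrable functions $F^+\ge0\ge F^-$
whose Fourier transforms are Lipschitz on $\R$ and satisfy
$$
\hat F^+(0)=\frac1{24},\qquad\hat F^-(0)=-\frac1{12},\qquad
\hat F^\pm(t)=\frac1{(2\pi t)^2}\quad\text{for }|t|\ge1.
$$
\end{lemma}
\begin{proof}
Put $F^\pm(x)=V^\pm(x)-\max(0,x)$, where
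$$
V^+(z)=\frac{\cos^2\pi z}{\pi^2}\Bigl[z\psi'(\tfrac12-z)+1\Bigr],\qquad
V^-(z)=\frac{\sin^2\pi z}{\pi^2}\Bigl[z\psi'(1-z)+1+\frac1{2z}\Bigr].
$$
The partial fraction expansion of $\pi^2/\sin^2\pi z$ gives
$V^\pm(z)-V^\pm(-z)=z$, so that $F^\pm(x)=V^\pm(-|x|)$. For $x>0$, the midpoint
and trapezoid rules for the convex function $u\mapsto(x+u)^{-2}$ give
$\psi'(\frac12+x)<\frac1x<\psi'(1+x)+\frac1{2x^2}$. This proves the claim about
signs. By the asymptotic expansion of $\psi'$,
$$
F^+(x)=\frac{\cos^2\pi x}{12\pi^2(1+x^2)}+O\!\left(\frac1{1+x^4}\right),\qquad
F^-(x)=-\frac{\sin^2\pi x}{6\pi^2(1+x^2)}+O\!\left(\frac1{1+x^4}\right).
$$
The Fourier transforms of the main terms are combinations of translates of
$e^{-2\pi|t|}$, and those of the error terms have bounded derivative. Hence
$\hat F^\pm$ is Lipschitz.

The functions $V^\pm$ are entire and $O((1+|z|)e^{2\pi|\Im z|})$, so their
distributional Fourier transforms are supported in $[-1,1]$. This gives the
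value of $\hat F^\pm(t)$ for $|t|\ge1$. Finally, $F^+$ vanishes on $\frac12+\Z$
and $F^-$ vanishes on $\Z$. Poisson summation therefore gives
$\sum_{n\in\Z}(-1)^n\hat F^+(n)=\sum_{n\in\Z}\hat F^-(n)=0$, which determines
$\hat F^\pm(0)$.
\end{proof}

\section{Two trace formulas for $\PSL(2,\Z)$}\label{sec:trace}
Extend $S$ to an odd function on $\R$. Then $S_1$ is even, and
\begin{equation}\label{eq:dS}
\dif S=\sum_j(\delta_{r_j}+\delta_{-r_j})-\Nbar'(|r|)\dif r
+\frac{131}{72}\delta_0,\qquad
\Nbar'(r)=\frac r6-\frac2\pi\log\frac{r}{\sqrt{\pi/2}}.
\end{equation}
By \eqref{eq:classical}, the total variation of $\dif S$ on $[r,r+1]$ is
$O(1+|r|)$. We call a function \emph{admissible} if, for some $y>\frac12$, it
is holomorphic in the strip $|\Im r|\le y$ and decays there faster than any
power of $|r|$.

\begin{proposition}[The Selberg trace formula]\label{prop:selberg}
Let $\cL$ consist of the numbers
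$t_k=\frac1\pi\log\frac{k+\sqrt{k^2-4}}2$ for integers $k\ge3$, and
$\frac1\pi\log k$ for prime powers $k$. For admissible $h$,
\begin{equation}\label{eq:selberg}
\int_\R h\dif S=\sum_{t\in\cL}a(t)\bigl(\hat h(t)+\hat h(-t)\bigr)
+\int_\R h(r)\varrho(r)\dif r-h(\tfrac i2)-h(-\tfrac i2)+c_0h(0).
\end{equation}
Here $c_0$ is a constant, $\varrho$ is an integrable function with
$\varrho(r)\ll r^{-2}$ for $|r|\ge1$, and for every $\varepsilon>0$ the
coefficients satisfy
$$
0<a(t)\ll_\varepsilon e^{\varepsilon t}\quad(t\in\cL),\qquad
a(t_k)\gg_\varepsilon e^{-\varepsilon t_k}\quad(k\ge3).
$$
\end{proposition}
\begin{proof}
Apply \cite[Proposition~2.1]{BP} to $h(r)+h(-r)$ and use \eqref{eq:dS}. This
gives \eqref{eq:selberg} with
$$
\varrho(r)=\frac{r\tanh\pi r}{6}
+\frac{\frac14+\frac2{3\sqrt3}\cosh\frac{\pi r}3}{\cosh\pi r}
+\frac{\log2\pi-2\Re\psi(1+2ir)}{\pi}-\Nbar'(|r|),
$$
which is $O(r^{-2})$ because $\Re\psi(1+2ir)=\log|2r|+O(r^{-2})$. The
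coefficient at $\frac1\pi\log k$ is a constant multiple of $\Lambda(k)/k$. If
$k^2-4=Dl^2$ with $D$ a fundamental discriminant and $l>0$, then
$$
a(t_k)=\frac{L(1,\chi_D)}{\pi l}\prod_{p^\nu\parallel l}
\left(1+\bigl(p-\chi_D(p)\bigr)\frac{p^\nu-1}{p-1}\right).
$$
The product lies between $l$ and $l\prod_{p\mid l}3$. The bounds for $a(t_k)$
follow from $D^{-\varepsilon}\ll L(1,\chi_D)\ll\log D$, where the lower bound
is Siegel's theorem.
\end{proof}

Note that the least element of $\cL$ is $\frac{\log2}\pi>\frac15$, and that
$\cL$ has $O(e^{\pi x})$ elements below $x$.

\begin{lemma}\label{lem:smooth}
If $w$ is even and admissible, then for $T\ge1$,
$$
(S*w)(T)=\sum_{t\in\cL}\frac{a(t)\hat w(t)}{\pi t}\sin(2\pi tT)+O_w(T^{-1}),
$$
and $\sum_{t\in\cL}a(t)|\hat w(t)|<\infty$.
\end{lemma}
\begin{proof}
The convergence holds because $\hat w(t)\ll e^{-2\pi y|t|}$ for some
$y>\frac12$. Taking $h(r)=w(r-T)$ in \eqref{eq:selberg}, we get
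$$
(S*w)'(T)=2\sum_{t\in\cL}a(t)\hat w(t)\cos(2\pi tT)+O_w(T^{-2}).
$$
Integration gives the stated formula up to an additive constant. The series has
mean value $0$, and so does $S*w$, since $S_1(T)=o(T)$. Hence the constant
is $0$.
\end{proof}

Let $\lambda_j(n)$ be the Hecke eigenvalues of $f_j$. They are real, and
$|\lambda_j(n)|\le d(n)\sqrt n$. Put
$$
Z_j(s)=\sum_{k=1}^\infty\frac{\lambda_j(k^2)}{k^s}
=\frac{L(s,\sym^2f_j)}{\zeta(2s)},\qquad\omega_j=\frac1{Z_j(1)}.
$$
By Hoffstein and Lockhart \cite{HL},
$0<\omega_j\ll_\varepsilon r_j^\varepsilon$. We normalize the Kloosterman sums
by
$$
\Kl(m;c)=\frac1{\sqrt c}\sum_{x\bar x\equiv1\ (\mathrm{mod}\ c)}
e\!\left(\frac{mx+\bar x}{c}\right).
$$
They are real, and Weil's bound reads $|\Kl(m;c)|\le d(c)$. Jiang and Lau
\cite[Corollary~4.1]{JL} proved that
\begin{equation}\label{eq:JL}
\sum_{c\le x}|\Kl(m;c)|\ll\frac{x}{(\log x)^\eta}\qquad(x\ge3,\ m\ge1),
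\end{equation}
with an absolute implied constant.

\begin{proposition}[The Kuznetsov formula \cite{kuznetsov}]\label{prop:kuz}
For even, admissible $h$ and $m\ge1$, define
$$
I(h)=\frac1{12}\int_\R r\tanh(\pi r)h(r)\dif r,\qquad
R_m(h)=\sum_j\omega_j\lambda_j(m)h(r_j)-\mathbf 1_{m=1}I(h).
$$
Then
$$
R_m(h)=\frac{\pi i}6\sum_{c=1}^\infty\frac{\Kl(m;c)}{\sqrt c}
\int_\R J_{2ir}\!\left(\frac{4\pi\sqrt m}{c}\right)\frac{rh(r)}{\cosh\pi r}\dif r
-\frac\pi{12}\int_\R\frac{\sum_{ab=m}(a/b)^{ir}}{|\zeta(1+2ir)|^2}h(r)\dif r.
$$
\end{proposition}

This is the usual formula, in which the weights are $2/L(1,\sym^2f_j)$,
multiplied by $\pi^2/12$.

\section{Upper and lower bounds on $\int S(t)\dif t$}\label{sec:sint}
Let $\cG$ be the set of functions $g$ such that $\hat g$ is smooth, is
supported in $[-1,1]$, and satisfies $|\hat g^{(\nu)}|\le1$ for
$0\le\nu\le100$. Such functions are entire and admissible, and uniformly in
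$g\in\cG$ we have
\begin{equation}\label{eq:gdecay}
g(x+iy)\ll(1+|x|)^{-100}\qquad(|y|\le1).
\end{equation}
For $T\ge1$ and $t\in\R$, define
$$
\Phi(T,t)=\sup_{g\in\cG}
\left|\int_\R g(r-T)\,e\bigl(t(r-T)\bigr)\dif S(r)\right|.
$$
Trivially $\Phi(T,t)\ll T$. We show that $S_1(T)$ is controlled by the range
of $t$ in which this bound can be improved.

\begin{proposition}\label{prop:tauber}
Let $b,B>0$ and $2\le\Delta\le\log T$. Suppose that
\begin{equation}\label{eq:hyp}
\Phi(T,t)\le BTe^{-b(\Delta-|t|)}\qquad\text{for }|t|\le\Delta.
\end{equation}
Then
$$
-\frac1{72\Delta^2}-O_{b,B}(\Delta^{-3})\le\frac{S_1(T)}T
\le\frac1{144\Delta^2}+O_{b,B}(\Delta^{-3}).
$$
\end{proposition}
\begin{proof}
We first remove the low frequencies. Fix a real, even function $\kappa$ such
that $\hat\kappa$ is smooth, is supported in $[-\frac15,\frac15]$ and equals $1$
near $0$. Lemma~\ref{lem:smooth} gives $(S*\kappa)(T)\ll T^{-1}$, so that
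\begin{equation}\label{eq:low}
(S_1*\kappa)(T)\ll\log(2+T).
\end{equation}
Define $G$ by $\hat G(t)=-(1-\hat\kappa(t))/(2\pi t)^2$. Then $G$ is even and
continuous, $G$ and $G'$ decay rapidly, and $G''=\delta_0-\kappa$. Hence
$S_1-S_1*\kappa=G*\dif S$, and
\begin{equation}\label{eq:S1G}
S_1(T)=\int_\R G(r-T)\dif S(r)+O(\log T).
\end{equation}

Next we insert a cutoff. Fix an even function $\beta\ge0$ such that
$\beta(0)=1$ and $\hat\beta$ is smooth and supported in $[-1,1]$. The Fourier
transform of $G\cdot(1-\beta)$ is
$$
\int_{-1}^1\bigl(\hat G(t)-\hat G(t-u)\bigr)\hat\beta(u)\dif u.
$$
Since $\hat\beta$ is even, Taylor's theorem shows that this function and its
first $100$ derivatives are $O((1+|t|)^{-4})$. Using a smooth partition of
unity in $t$, we may therefore write
$$
G(x)\bigl(1-\beta(x)\bigr)=\sum_{n\in\Z}\gamma_ng_n(x)e(nx),\qquad
g_n\in\cG,\quad\gamma_n\ll(1+|n|)^{-4}.
$$
By \eqref{eq:hyp} for $|n|\le\Delta/2$ and the trivial bound otherwise,
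$\sum_n|\gamma_n|\Phi(T,n)\ll T\Delta^{-3}$. So we may replace $G$ by $G\beta$
in \eqref{eq:S1G}, with an error of $O(T\Delta^{-3})$.

Now let $F$ be one of the functions $F^\pm$ of Lemma~\ref{lem:F}, and put
$F_\Delta(x)=\Delta^{-1}F(\Delta x)$. Then
$\hat F_\Delta(t)=\Delta^{-2}\hat F(t/\Delta)$ has Lipschitz constant
$O(\Delta^{-3})$. The function $\hat G+\hat F_\Delta$ is bounded, vanishes for
$|t|\ge\Delta$, and has Lipschitz constant $O(\Delta^{-3})$ on
$|t|\ge\Delta/2$. Since $\beta$ is a constant multiple of an element of $\cG$,
Fourier inversion gives
\begin{align*}
\int_\R\bigl((G+F_\Delta)\beta\bigr)(r-T)\dif S(r)
&\ll\int_{-\Delta}^\Delta\bigl|\hat G(t)+\hat F_\Delta(t)\bigr|\Phi(T,t)\dif t\\
&\ll Te^{-b\Delta/2}+T\Delta^{-3}\int_0^\infty se^{-bs}\dif s\ll T\Delta^{-3}.
\end{align*}
Combining these estimates with \eqref{eq:dS}, we find that
$$
S_1(T)=\int_\R(F_\Delta\beta)(x)\,\Nbar'(|T+x|)\dif x
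-\sum_j\sum_\pm(F_\Delta\beta)(\pm r_j-T)+O(T\Delta^{-3}).
$$
The integral is $\frac T6\int_\R F_\Delta\beta+O(\log T)$, and
$$
\int_\R F_\Delta\beta=\int_\R\hat F_\Delta\hat\beta
=\Delta^{-2}\hat F(0)+O(\Delta^{-3}).
$$
The sum over $j$ is non-negative if $F=F^+$ and non-positive if $F=F^-$.
Dropping it gives the upper and lower bounds, respectively.
\end{proof}

\begin{remark}
The two constants are those attained by a model spectrum consisting of clusters
of $T/(6\Delta)$ points at spacing $1/\Delta$. Such a spectrum has no
fluctuations at frequencies below $\Delta$.
\end{remark}

\section{Bounding the sum $\Phi(T,t)$}\label{sec:Phi}
Throughout this section $X$ is large, $\delta=10^{-6}$, and
\begin{equation}\label{eq:ranges}
X\le T\le2X,\qquad3\le C\le X^2,\qquad1\le K\le X^\delta,\qquad
e^{\pi|t|}\le CX.
\end{equation}
For $m\ge1$ and $u\in\R$, put
$$
D_m(u)=\Biggl|\sum_{c\le C}\frac{\Kl(m;c)}{c^{1/2+2iu}}\Biggr|
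+C^{2/3}\Biggl|\sum_{c>C}\frac{\Kl(m;c)}{c^{7/6+2iu}}\Biggr|.
$$
This is an even function of $u$. Our aim is the following estimate.

\begin{proposition}\label{prop:Phi}
Under \eqref{eq:ranges},
$$
\Phi(T,t)\ll XK^{-1/2}+X^{1/2}W(T),\quad\text{where}\quad
W(T)=\sum_{k\le K}\int_{X/2}^{3X}\frac{D_{k^2}(u)}{1+(u-T)^2}\dif u.
$$
\end{proposition}

Given $g\in\cG$, we work with the even, admissible function
\begin{equation}\label{eq:h}
h(r)=g(r-T)\,e\bigl(t(r-T)\bigr)+g(-r-T)\,e\bigl(t(-r-T)\bigr).
\end{equation}
We first bound $R_m(h)$, and then remove the weights $\omega_j$.

\subsection{The Kloosterman terms}
\begin{lemma}\label{lem:R}
For $1\le m\le X^{1/4}$ and $h$ as in \eqref{eq:h},
$$
R_m(h)\ll m^{1/3}X^{1/2}
\left(1+\int_{X/2}^{3X}\frac{D_m(u)}{1+(u-T)^2}\dif u\right).
$$
\end{lemma}
\begin{proof}
Since $1/\zeta(1+2ir)\ll\log^7(2+|r|)$, the last term in
Proposition~\ref{prop:kuz} is $O(X^{1/2})$. In the sum over $c$, we integrate
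along the line $r=u-iy$, where $y=0$ if $c\le C$ and $y=\frac13$ if $c>C$. No
zero of $\cosh\pi r$ is crossed in moving the contour. By \eqref{eq:gdecay} and
\eqref{eq:ranges},
\begin{equation}\label{eq:hdecay}
h(u-iy)\ll(CX)^{2y}\bigl(1+\bigl||u|-T\bigr|\bigr)^{-100}.
\end{equation}
Write $x=4\pi\sqrt m/c$. Poisson's integral
$$
J_\nu(x)=\frac{(x/2)^\nu}{\sqrt\pi\,\Gamma(\nu+\frac12)}
\int_{-1}^1(1-v^2)^{\nu-1/2}\cos(xv)\dif v
$$
and Stirling's formula give $J_{2ir}(x)/\cosh\pi r\ll x^{2y}$. By Weil's bound,
the range $|u|\notin[X/2,3X]$ therefore contributes $O(X^{-90})$ in total.

For $|u|\in[X/2,3X]$, the power series of the Bessel function gives
$$
\frac{rJ_{2ir}(x)}{\cosh\pi r}
=\frac{r\,(2\pi\sqrt m)^{2ir}}{\Gamma(1+2ir)\cosh\pi r}\cdot
c^{-2y-2iu}\left(1+O\!\left(\frac{m}{c^2X}\right)\right).
$$
The first factor on the right is $O(m^yX^{1/2-2y})$ by Stirling's formula, and
on each of the two lines it is independent of $c$. We multiply by
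$\Kl(m;c)c^{-1/2}h(r)$, sum over $c$ and use \eqref{eq:hdecay}. The main terms
give
$$
O\Bigl(m^{1/3}X^{1/2}D_m(u)\bigl(1+\bigl||u|-T\bigr|\bigr)^{-100}\Bigr).
$$
The error terms give the same bound with $D_m(u)$ replaced by
$$
\frac mX\Biggl(\sum_{c\le C}\frac{d(c)}{c^{5/2}}
+C^{2/3}\sum_{c>C}\frac{d(c)}{c^{19/6}}\Biggr)\ll1.
$$
Integrating over $u$ completes the proof.
\end{proof}

\subsection{Removing the weights}
We approximate $1/\omega_j=Z_j(1)$ by the short sum
$$
M_j=\sum_{k\le K}\frac{\lambda_j(k^2)}k.
$$
The use of a zero density estimate for such an approximation goes back to Luo
\cite{luo}. For Theorem~\ref{th:all} it matters that the next bound loses no
power of $\log X$, however small $K$ is.

\begin{lemma}\label{lem:weights}
We have
$$
\sum_j\frac{|1-\omega_jM_j|}{(1+|r_j-T|)^{100}}\ll XK^{-1/2}.
$$
\end{lemma}
\begin{proof}
Trivially $1-\omega_jM_j\ll r_j^\varepsilon K^2$. We may therefore discard the
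terms with $r_j\notin[X/2,3X]$, as well as any $O(X^{1/2})$ further terms.

The $O(X^2)$ lifts $\sym^2f_j$ with $r_j\le3X$ are cuspidal automorphic
representations of $\GL_3$ \cite{GJ}, of analytic conductor $O(X^2)$. They are
distinct by \cite{ramakrishnan}, because the $f_j$ have level $1$. Humphries and
Thorner \cite[Theorem~1.1]{HT} proved that if $\mathcal S$ is a set of cuspidal
representations of $\GL_3$ over $\Q$ with trivial central character and analytic
conductor at most $Q$, then for $V\ge1$ their $L$-functions have in total
$$
O_\varepsilon\Bigl(\bigl(|\mathcal S|^4(QV)^{56}\bigr)^{1-\sigma+\varepsilon}\Bigr)
$$
zeros with $\Re s\ge\sigma$ and $|\Im s|\le V$. After discarding $O(X^{1/2})$
terms, we may thus assume that $L(s,\sym^2f_j)\ne0$ for
$\Re s\ge1-\frac1{500}$ and $|\Im s|\le X$.

For these $j$ we apply Littlewood's argument on discs centered at $3+iv$,
$|v|\le X/2$. The convexity bound and the Borel--Carath\'eodory theorem give
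$\log L(s,\sym^2f_j)\ll\log X$ on the disc of radius $2+\frac1{750}$, and the
Euler product gives the bound $O(1)$ on the disc of radius $\frac12$. By the
three circles theorem, $Z_j(s)\ll X^\varepsilon$ for $\Re s=1-\frac1{1000}$ and
$|\Im s|\le X/2$. Put $Y=X^{1/100}$, and move the contour in
$$
\sum_{k=1}^\infty\frac{\lambda_j(k^2)}ke^{-k/Y}
=\frac1{2\pi i}\int_{\Re s=2}Z_j(1+s)\Gamma(s)Y^s\dif s
$$
to $\Re s=-\frac1{1000}$, using the convexity bound for $|\Im s|>X/2$. We find
that the sum equals $Z_j(1)+O(X^{\varepsilon-10\delta})$. Its terms with
$k>Y^2$ are negligible, so
\begin{equation}\label{eq:Pj}
1-\omega_jM_j=\omega_jP_j+O(X^{-\delta}),\qquad
P_j=\sum_{k\le Y^2}b_k\lambda_j(k^2),\qquad
b_k=\frac{e^{-k/Y}-\mathbf 1_{k\le K}}k.
\end{equation}
The error term contributes $O(X^{1-\delta})$ to our sum, which is acceptable.
Note that $|b_k|\le1/k$ and $\sum_kb_k^2\ll KY^{-2}+K^{-1}\ll K^{-1}$.

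It remains to show that
\begin{equation}\label{eq:window}
\sum_{|r_j-U|\le1}\omega_j|P_j|\ll XK^{-1/2}\qquad\text{for }U\in[X/2,3X],
\end{equation}
where $P_j$ is now defined for every $j$ by the formula in \eqref{eq:Pj}. Fix a
constant multiple $g_0$ of an element of $\cG$ with $g_0\ge0$ on $\R$ and
$g_0\ge1$ on $[-1,1]$. Put $h_0(r)=g_0(r-U)+g_0(-r-U)$, so that $I(h_0)\ll X$.
Lemma~\ref{lem:R}, with $t=0$, $C=3$ and $U$ in place of both $X$ and $T$, gives
$R_m(h_0)\ll m^{1/3}X^{1/2}$ for $m\le Y^8$. In particular
$\sum_j\omega_jh_0(r_j)\ll X$. By the Hecke relations,
\begin{align*}
\sum_j\omega_jP_j^2h_0(r_j)
&=I(h_0)\sum_{k\le Y^2}b_k^2
+\sum_{k,l\le Y^2}b_kb_l\sum_{n\mid(k^2,l^2)}R_{k^2l^2/n^2}(h_0)\\
&\ll XK^{-1}+X^{1/2}Y^4\ll XK^{-1}.
\end{align*}
Now \eqref{eq:window} follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:Phi}}
Let $g\in\cG$, and let $h$ be as in \eqref{eq:h}. By \eqref{eq:dS},
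$$
\int_\R g(r-T)\,e\bigl(t(r-T)\bigr)\dif S(r)=\sum_jh(r_j)-I(h)+O(\log X).
$$
By Lemma~\ref{lem:weights} and \eqref{eq:hdecay}, we may multiply the $j$th term
by $\omega_jM_j$ at a total cost of $O(XK^{-1/2})$. The right-hand side is
therefore
$$
\sum_{k\le K}\frac{R_{k^2}(h)}k+O(XK^{-1/2}).
$$
By Lemma~\ref{lem:R}, the sum over $k$ is $O(X^{1/2}K+X^{1/2}W(T))$. Since
$X^{1/2}K\le XK^{-1/2}$, the proposition follows.\qed

\section{Proving Theorems~\ref{th:all} and~\ref{th:most}}\label{sec:proofs}
We estimate $D_m(u)$ in two ways, first pointwise and then in mean square.

\subsection{Every height}
By enlarging $c_1$, we may assume that $T$ is large. Put $X=T$ and
$\Delta=\frac2\pi\ell(T)$, so that $\Delta\le\log T$ and
$e^{\pi\Delta}=T^2(\log T)^{2\eta}$. Given $t$ with $|t|\le\Delta$, write
$s=\Delta-|t|$ and choose
$$
C=T(\log T)^{2\eta}e^{-s},\qquad K=e^{\delta s}.
$$
Then \eqref{eq:ranges} holds, and $C\ge T^{1/3}$ because $1-\frac2\pi>\frac13$.
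By \eqref{eq:JL} and partial summation,
$$
D_m(u)\ll C^{1/2}(\log C)^{-\eta}\ll T^{1/2}e^{-s/2},
$$
uniformly in $m$ and $u$. Proposition~\ref{prop:Phi} now gives
$$
\Phi(T,t)\ll TK^{-1/2}+TKe^{-s/2}\ll Te^{-\delta s/2}.
$$
Thus \eqref{eq:hyp} holds with absolute constants $b$ and $B$. Since
$\frac1{144\Delta^2}=\bigl(\frac{\pi}{24\ell(T)}\bigr)^2$,
Theorem~\ref{th:all} follows from Proposition~\ref{prop:tauber}.\qed

\subsection{Most heights}
It suffices to consider $T\in[X,2X]$ with $X$ large, and we may assume that
$\theta'=\theta+\varepsilon/2$ is less than $3$. Put
$\delta'=\min(\delta,\varepsilon/8)$ and
$$
\Delta=\frac{\theta'}\pi\log X,\qquad C=X^{\theta'-1},\qquad K=X^{\delta'}.
$$
Then $\Delta\le\log X$, $C\ge X$, and \eqref{eq:ranges} holds for all
$|t|\le\Delta$. The function $W$ is the same for all of these $t$. By Weil's
bound and the mean value theorem of Montgomery and Vaughan \cite{MV},
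$$
\int_{X/2}^{3X}D_m(u)^2\dif u\ll\sum_{c\le C}\frac{d(c)^2}c(X+c)
+C^{4/3}\sum_{c>C}\frac{d(c)^2}{c^{7/3}}(X+c)\ll C\log^4X.
$$
The formula for $W(T)$ makes sense for all real $T$, and Minkowski's inequality
gives
$$
\int_\R W(T)^2\dif T\ll K^2C\log^4X.
$$
Moreover, $W(T)\asymp W(T')$ whenever $|T-T'|\le1$. Hence the number of
intervals $[n,n+1]$, $n\in\Z$, that contain a point with
$W(T)>X^{1/2}K^{-1/2}$ is
$$
\ll K^3CX^{-1}\log^4X\ll X^{\theta-2+\varepsilon}.
$$
For $T\in[X,2X]$ outside these intervals, Proposition~\ref{prop:Phi} gives
$$
\Phi(T,t)\ll X^{1-\delta'/2}\le Te^{-\delta'\Delta/2}\qquad(|t|\le\Delta).
$$
So Proposition~\ref{prop:tauber} applies with $b=\delta'/2$. Since
$\theta'>\theta$, its conclusion implies \eqref{eq:most} for large $X$. This
proves Theorem~\ref{th:most}.\qed

\subsection{Proof of Corollary~\ref{cor:weyl}}
For the first bound we take differences of $S_1$, as Carneiro, Chandee and
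Milinovich \cite{CCM} did for the Riemann zeta-function. Let $T$ be large,
$\Delta=\frac2\pi\ell(T)$ and $u=1/(2\Delta)$. Since $N$ is non-decreasing and
$\Nbar'\le T/6$ on $[T-1,T+1]$, we have
$$
\pm uS(T)\le S_1(T\pm u)-S_1(T)+\frac{Tu^2}{12}.
$$
By Theorem~\ref{th:all},
$S_1(T\pm u)-S_1(T)\le T/(48\Delta^2)+O(T\Delta^{-3})$. Hence
$|S(T)|\le T/(12\Delta)+O(T\Delta^{-2})$, as claimed.

For the second bound, integration by parts and \eqref{eq:classical} give
$$
\int_0^TS(t)^2\dif t=-\sum_{r_j\le T}S_1(r_j)
+\frac16\int_0^TtS_1(t)\dif t+O(T^2\log T).
$$
Let $f(t)=t\mathbf 1_{[0,T]}(t)$, and let $\kappa$ and $G$ be as in the proof of
Proposition~\ref{prop:tauber}. Then
$(f-f*\kappa)(t)=G(t)-G(t-T)-TG'(t-T)$ almost everywhere. By \eqref{eq:low} and
\eqref{eq:classical},
$$
\int_\R fS_1=\int_\R f\cdot(S_1*\kappa)+\int_\R(f-f*\kappa)S_1\ll T^2\log T.
$$
Now fix $\theta\in(2,3)$ and $0<\varepsilon<3-\theta$. The exceptional intervals
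of Theorem~\ref{th:most} contain $O(T^{\theta-1+\varepsilon})$ of the
$r_j\le T$, and these contribute $O(T^{\theta+\varepsilon})$ to
$-\sum S_1(r_j)$. The others contribute at most
$$
\sum_{r_j\le T}2r_j\left(\frac{\pi}{12\,\theta\log r_j}\right)^2
\sim\frac{T^3}9\left(\frac{\pi}{12\,\theta\log T}\right)^2.
$$
Letting $\theta\to3$ completes the proof.\qed

\section{Proving Theorem~\ref{th:short}}\label{sec:short}
For a probability measure $w$ we write $(S*w)(T)=\int S(T-u)\dif w(u)$ and
$\hat w(t)=\int e(-tu)\dif w(u)$.

\subsection{A suitable weight}
Fix $b\in(0,\pi)$, and let $w_0$ be the probability density proportional to
$\exp(-\cosh bu)$. It decays rapidly in the strip $|\Im u|\le y$ for every
$y<\pi/(2b)$, so it is admissible. Let $\tilde w_0$ be its restriction to
$|u|\le b^{-1}\log(10\log X)$, rescaled to have mass $1$. Outside this interval
$\cosh bu\ge5\log X$. Since $S(t)\ll1+|t|$, it follows that
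\begin{equation}\label{eq:trunc}
(S*\tilde w_0)(T)=(S*w_0)(T)+O(X^{-1})\qquad(X/2\le T\le3X).
\end{equation}

Let $\mu_\rho$ be the uniform probability measure on
$[-\frac\rho2,\frac\rho2]$, so that
$\hat\mu_\rho(t)=\sin(\pi\rho t)/(\pi\rho t)$. Fix $\rho>0$. Let $w_1$ be the
convolution of $\lceil(A+1)\log\log X\rceil$ copies of $\mu_\rho$ with the
measures $\mu_{1/t}$, for the finitely many $t\in\cL$ below $1/\rho$. Then
$\hat w_1$ vanishes at those $t$, while $|\hat\mu_\rho(t)|\le1/\pi$ for
$t\ge1/\rho$. Hence $|\hat w_1(t)|\le(\log X)^{-A-1}$ for every $t\in\cL$.

Take $w=\tilde w_0*w_1$. By \eqref{eq:trunc} and Lemma~\ref{lem:smooth}, applied
to $w_0$, we have for $T\in[X,2X]$ that
$$
(S*w)(T)=\sum_{t\in\cL}\frac{a(t)\hat w_0(t)\hat w_1(t)}{\pi t}\sin(2\pi tT)
+O(X^{-1})\ll(\log X)^{-A-1}.
$$
The support of $w$ is an interval centered at $0$, of length
$\bigl(\frac2b+(A+1)\rho\bigr)\log\log X+O(1)$. Taking $b$ close to $\pi$ and
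$\rho$ small proves part (1).\qed

\subsection{A lower bound for the length}
We may assume that $\varepsilon<1/\pi$. Let $w$ be a probability measure on
$[-\frac H2,\frac H2]$ with $H\le\log\log X$, and suppose that
$|S*w|\le(\log X)^A$ on $[X,2X]$. We must show that
$H>(\frac1\pi-\varepsilon)\log\log X$.

Fix $g$ such that $\hat g$ is smooth, is supported in $[-1,2]$ and equals $1$ on
$[0,1]$. Let $n$ be an integer with
\begin{equation}\label{eq:nrange}
(\log\log X)^2\le n\le\tfrac1{10}\log X,
\end{equation}
and put $g_n(x)=g(x)e(nx)$. For $T\in[\frac43X,\frac53X]$, the admissible
function $h(r)=\int g_n(r-T+u)\dif w(u)$ satisfies
$$
\int_\R h\dif S=-\int_\R g_n'(x)\,(S*w)(T+x)\dif x\ll(\log X)^{A+1}.
$$
In \eqref{eq:selberg}, we have $\hat h(-t)=0$ for $t>0$, and the terms after the
sum are $O(1)$. Therefore
$$
\sum_{t\in\cL}a(t)\hat g(t-n)\hat w(-t)e(-tT)\ll(\log X)^{A+1}.
$$
Since $e^{\pi t_k}=k-e^{-\pi t_k}$, the frequencies in this sum are separated by
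$\gg e^{-2\pi n}\ge X^{-2/3}$. Taking the mean square over
$T\in[\frac43X,\frac53X]$ and applying \cite{MV}, we get
$$
\sum_{t_k\in[n,n+1]}a(t_k)^2|\hat w(t_k)|^2\ll(\log X)^{2A+2}.
$$
The points $t_k\in[n,n+1]$ have spacing $\asymp e^{-\pi n}$ and satisfy
$a(t_k)^2\gg e^{-\varepsilon n}$. Also $|\hat w'|\le\pi H$ on $\R$. It follows
that
$$
\int_n^{n+1}|\hat w(t)|^2\dif t
\ll e^{-(\pi-\varepsilon)n}(\log X)^{2A+2}+H^2e^{-2\pi n}.
$$
For large $X$, the lower bound in \eqref{eq:nrange} and Jensen's inequality now
give
\begin{equation}\label{eq:logw}
\int_n^{n+1}\log|\hat w(t)|^2\dif t\le-(\pi-2\varepsilon)n.
\end{equation}

Finally, the entire function $f(z)=e(Hz)\hat w(z)\hat w(-z)$ is bounded by $1$
in the upper half-plane. On the real line $|f(t)|=|\hat w(t)|^2$, which is even
in $t$. By the Cauchy--Schwarz inequality $\hat w(i)\hat w(-i)\ge1$, so
$f(i)\ge e^{-2\pi H}$. Since $\log|f|$ is subharmonic and non-positive, summing
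\eqref{eq:logw} over the range \eqref{eq:nrange} yields
\begin{align*}
-2\pi H\le\log f(i)&\le\frac1\pi\int_\R\frac{\log|\hat w(t)|^2}{1+t^2}\dif t\\
&\le-\frac2\pi\sum_n\frac{(\pi-2\varepsilon)n}{1+(n+1)^2}
=-\Bigl(2-\frac{4\varepsilon}\pi+o(1)\Bigr)\log\log X.
\end{align*}
Thus $H\ge\bigl(\frac1\pi-\frac{2\varepsilon}{\pi^2}+o(1)\bigr)\log\log X$,
which proves part (2).\qed

\end{document}
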